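\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
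\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Haar}{Haar}
\DeclareMathOperator{\SymHaar}{SymHaar}

\title[Satisfaction frequencies by counting lines]{Satisfaction frequencies of spectral characterization conditions by counting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cospectral, cokernel, walk matrix, discriminant, profinite model}
\subjclass[2020]{05C50, 15B52, 60B20}

\begin{document}

\begin{abstract}
Lvov and Van Werde determined how often a Haar random symmetric matrix over the profinite completion of $\bbZ[x]$ satisfies the module-theoretic forms of two sufficient conditions for spectral characterization, one involving the walk matrix and the other the discriminant.
We give a short and elementary proof of both theorems.
It rests on one exact identity, which reduces the probability of a cyclic cokernel to the case of a matrix with a single row.
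No prior result on the rank of random matrices is needed.
In odd dimensions, the argument also gives the frequencies in closed form.
\end{abstract}
\maketitle

\section{Introduction}

Haemers' conjecture predicts that the adjacency spectrum determines almost every graph up to isomorphism \cite{vDH}.
It is unresolved, although a recent preprint of Xiang \cite{Xiang} proves the variant in which the spectrum of the complement is known as well.
For an individual graph, spectral characterization can often be certified by arithmetic tests that go back to Wang and Xu \cite{WangXu}.
These typically ask that some integer attached to the graph be square-free, and one would like to know how often a random graph passes.

Lvov and Van Werde \cite{LVW} conjectured precise answers for two such tests.
They translated the tests into conditions on $\bbZ[x]$-modules, and their two main theorems compute the limiting probabilities of these conditions in a profinite ensemble of symmetric matrices.
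The purpose of this paper is to give a simpler proof of those theorems, which appear in full as Theorems \ref{thm:walk} and \ref{thm:disc} below.
We describe the results in Section \ref{sec:results} and the method in Section \ref{sec:approach}.

\subsection{The limiting frequencies}\label{sec:results}
Let $\bM$ be a symmetric $n\times n$ integer matrix and let $\zeta\in\bbZ^n$.
For a prime $p$, abbreviate
\begin{equation}
  \Pi_p := \prod_{i=1}^\infty\Bigl(1-\frac1{p^{2i}}\Bigr).
\end{equation}

\subsubsection{The walk matrix}
A criterion of Van Werde \cite{VW} asks that the determinant of $\bW=[\zeta,\bM\zeta,\ldots,\bM^{n-1}\zeta]$ be square-free.
The requirement $p^2\nmid\det(\bW)$ corresponds to a condition $\cW_p$ on the cokernel of $[\bM-x\bI,\zeta]$.
Theorem \ref{thm:walk} states that its limiting probability in the profinite ensemble is
\[
  \Bigl(1-\frac1{p^2}-\frac1{p^3}+\frac1{p^4}\Bigr)\Pi_p,
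\]
and that these limits multiply over any set of primes.
The product over all primes is $0.2943\ldots$

\subsubsection{The discriminant}
A criterion of Wang and Yu \cite{WangYu} asks that the discriminant $\Delta_{\bM}$ of the characteristic polynomial be odd and square-free.
Here $p\nmid\Delta_{\bM}$ corresponds to a condition $\cD_p^1$ on the cokernel of $\bM-x\bI$.
For odd $p$, a second condition $\cD_p^2$ expresses that $p$ divides $\Delta_{\bM}$ exactly once.
By Theorem \ref{thm:disc}, the limiting probabilities of ``$\cD_p^1$'' and of ``$\cD_p^1$ or $\cD_p^2$'' are
\[
  \Bigl(1-\frac1p\Bigr)\Pi_p
  \qquad\text{and}\qquad
  \Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)\Pi_p .
\]
The limits again multiply, which gives $0.1686\ldots$ for the full criterion.

The translation from integers to modules is carried out in \cite[Section 3]{LVW}.
It motivates the two theorems but plays no part in their proofs.

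\subsection{Approach based on counting kernel lines}\label{sec:approach}
The ensemble splits into independent matrices over local rings, one for each maximal ideal of $\bbZ[x]$.
The proof in \cite[Section 4]{LVW} conditions each local matrix on its rank over the residue field.
It imports the rank distribution from Carlitz \cite{Carlitz} and MacWilliams \cite{MacWilliams}, together with a convergence rate that Fulman and Goldstein \cite{FG} obtained by Stein's method.
A block diagonalization and a resampling argument then identify the conditional law of the cokernel.
Coranks zero, one and two are worked out separately, and the approximation errors are finally summed over all maximal ideals.

Our starting point is that every local module allowed by the conditions is \emph{cyclic}.
Over the residue field, the left kernel of the matrix presenting it is therefore zero or a line.
We prescribe this line, and proceed in two steps.
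\begin{enumerate}
  \item By invariance, the line may be taken to be the first coordinate axis.
  The first row then vanishes over the residue field, and the other rows can be eliminated.
  This reduces every nonzero cyclic cokernel to the case $n=1$ (Proposition \ref{prop:line}).
  We keep $\zeta$ as a column of the matrix, so both criteria are covered at once and no separate case of corank two arises.
  \item The probability of a trivial cokernel comes from the same count.
  The matrix $[\bM,\zeta]$ is both a symmetric matrix with a column added and a larger symmetric matrix with a row removed.
  Counting lines in the two descriptions gives two linear relations, which determine the probability (Lemma \ref{lem:trivial}).
\end{enumerate}
What remains are three computations with one or two random ring elements.
The local formulas are exact for every $n$, so the product over the maximal ideals above $p$ can be taken before $n$ tends to infinity.
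Apart from basic facts about completions and Haar measure, we use only Nakayama's lemma and unique factorization in $\bbF_p[x]$.

Several ingredients have earlier sources.
From \cite{LVW} we keep the splitting into local pieces, the invariance under $\bM\mapsto\bG\bM\bG^{\T}$, and the use of the zeta function of $\bbF_p[x]$.
The three one-row computations also occur there, inside the corank one cases.
Absorbing a Schur complement into an independent Haar variable is a device used in \cite[Section 4.2]{LVW} and by Lvov \cite{Lvov}.
The idea of prescribing a quotient, changing basis, and counting the possible quotients is familiar from work on $p$-adic matrices that began with Friedman and Washington \cite{FW}.
Closest to our first step is a result of Clancy, Kaplan, Leake, Payne, and Wood \cite[Theorem 2]{CKLPW}, which implies the analogue of \eqref{eq:cyclic} for square symmetric matrices over $\bbZ_p$.
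Its proof uses the classification of $p$-adic bilinear forms, whereas our rings are two-dimensional and our matrices may have an extra column.
Finally, the product formula \eqref{eq:s} is classical \cite{Carlitz,MacWilliams}, as is the idea of finding it by a recursion that adds a row and a column.
Here it comes out of the second step.

\subsection{Outline}
Section \ref{sec:background} defines the ensemble.
Section \ref{sec:reduction} carries out the two steps, and Section \ref{sec:frequencies} deduces the theorems.
Section \ref{sec:conclusion} comments on the scope of the argument.

\section{Background and notation}\label{sec:background}

\subsection{The profinite ensemble and its local pieces}\label{sec:ensemble}
Put $R:=\bbZ[x]$.
Given a prime $p$, we let $\beta$ run through fixed monic lifts to $R$ of the monic irreducible polynomials in $\bbF_p[x]$, the linear ones being $x-a$ with $0\le a<p$.
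Summing $p^{-k\deg f}$ over all monic $f\in\bbF_p[x]$ and using unique factorization gives the Euler product
\begin{equation}\label{eq:euler}
  \prod_\beta\bigl(1-p^{-k\deg\beta}\bigr)=1-p^{1-k}\qquad(k\ge2).
\end{equation}

Let $R_{p,\beta}$ be the completion of $R$ at the maximal ideal $(p,\beta)$.
It is a compact Noetherian local ring with maximal ideal $\fm=(p,\beta)$ and residue field $\bbF_q=\bbF_p[x]/(\beta)$, where $q=p^{\deg\beta}$.
The elements $p$ and $\beta$ form a basis of $\fm/\fm^2$, and $R_{p,\beta}/(p)$ is a discrete valuation ring with uniformizer $\beta$.
In the linear case, $R_{p,x-a}=\bbZ_p[\![x-a]\!]$.

The profinite completion of $R$ is $\widehat R=\prod_{p}\prod_\beta R_{p,\beta}$, and its additive Haar probability measure is the product of those of the factors.
As in \cite[Section 2.2]{LVW}, this description may serve as the definition.
We write $\bM\sim\SymHaar(\widehat R^{n\times n})$ if $\bM$ is symmetric and its entries on and above the diagonal are independent and Haar distributed.
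The same notation is used over $R_{p,\beta}$.

The \emph{cokernel} of a matrix with $n$ rows over a ring $A$ is the quotient of $A^n$ by the span of the columns.
The \emph{pieces} of an $\widehat R$-module $\sM$ are $\sM_{p,\beta}:=\sM\otimes_{\widehat R}R_{p,\beta}$.
Suppose that $\bM\sim\SymHaar(\widehat R^{n\times n})$ and $\zeta\sim\Haar(\widehat R^n)$ are independent.
Then $\bM-x\bI$ has the law of $\bM$, and cokernels commute with tensor products.
Hence the pieces of $\coker(\bM-x\bI,\zeta)$ are independent as $(p,\beta)$ varies, and so are those of $\coker(\bM-x\bI)$.
They are distributed as $\coker(\bM_n,\zeta_n)$ and $\coker(\bM_n)$, respectively, where
\begin{equation}\label{eq:local}
  \bM_n\sim\SymHaar(R_{p,\beta}^{n\times n})
  \quad\text{and}\quad
  \zeta_n\sim\Haar(R_{p,\beta}^n)
  \quad\text{are independent.}
\end{equation}

\subsection{Cyclic cokernels and kernel lines}
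For a matrix $\bX$ over $R_{p,\beta}$ with $n$ rows, define
\[
  K(\bX):=\{w\in\bbF_q^n : w^{\T}\bX\equiv0\bmod\fm\}.
\]
This space is dual to $\coker(\bX)/\fm\coker(\bX)$.
Nakayama's lemma states that the minimal number of generators of a finitely generated module $\sN$ is the dimension of $\sN/\fm\sN$ \cite[Proposition 2.8]{AM}.
Thus $\coker(\bX)=0$ if and only if $K(\bX)=0$, and $\coker(\bX)$ is nonzero and cyclic if and only if $K(\bX)$ is a line.

By a \emph{class} we mean a collection of finitely generated $R_{p,\beta}$-modules such that membership of $\sN$ depends only on the isomorphism type of $\sN/\fm^k\sN$, for some fixed $k$.
This convention only serves to make all events measurable.\footnote{One can take $k=3$ for all conditions in Section \ref{sec:frequencies}.
They are built from requirements that a quotient $\sN'=\sN/J\sN$, for an ideal $J$, be isomorphic to a given module killed by $\fm^2$.
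If $\sN'/\fm^3\sN'$ is killed by $\fm^2$, then $\fm^2\sN'=0$ by Nakayama's lemma, so $\sN'=\sN'/\fm^3\sN'$.}

\section{Reduction to matrices with a single row}\label{sec:reduction}

Fix $\sO=R_{p,\beta}$ and $u\in\{0,1\}$.
In the notation of \eqref{eq:local}, let $\bX_n:=\bM_n$ if $u=0$ and $\bX_n:=[\bM_n,\zeta_n]$ if $u=1$.
So $\bX_n$ has size $n\times(n+u)$, and $\coker(\bX_0)=0$.
We will use that continuous automorphisms of a compact group preserve its Haar probability measure.

\subsection{Nonzero cyclic cokernels}

\begin{proposition}\label{prop:line}
  Let $n\ge1$. Every line $L\subseteq\bbF_q^n$ satisfies
  \begin{equation}\label{eq:line}
    \bbP\bigl(K(\bX_n)=L\bigr)=q^{-n-u}\,\bbP\bigl(\coker(\bX_{n-1})=0\bigr).
  \end{equation}
  Moreover, for every class $\cC$ of nonzero cyclic modules,
  \begin{equation}\label{eq:cyclic}
    \bbP\bigl(\coker(\bX_n)\in\cC\bigr)
    =\frac{1-q^{-n}}{1-q^{-1}}\;\bbP\bigl(\coker(\bX_{n-1})=0\bigr)\;\bbP\bigl(\coker(\bX_1)\in\cC\bigr).
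  \end{equation}
\end{proposition}

\begin{proof}
  For $\bG\in\operatorname{GL}_n(\sO)$, the substitution $(\bM_n,\zeta_n)\mapsto(\bG\bM_n\bG^{\T},\bG\zeta_n)$ preserves the law of $\bX_n$ and the isomorphism type of its cokernel, while it moves $K(\bX_n)$ by $(\bG^{\T})^{-1}$.
  Since $\operatorname{GL}_n(\sO)$ acts transitively on the lines of $\bbF_q^n$, it suffices to study the event $K(\bX_n)=L$ when $L$ is the first coordinate axis.

  Split off the first row and column:
  \[
    \bX_n=\begin{pmatrix}c&r\\ v&\bY\end{pmatrix}.
  \]
  The scalar $c$, the row $r$ and the matrix $\bY$ are independent, $\bY$ has the law of $\bX_{n-1}$, and the column $v$ repeats the first $n-1$ entries of $r$.
  We have $L\subseteq K(\bX_n)$ exactly when the $n+u$ entries of $(c,r)$ lie in $\fm$.
  In that case $v\equiv0\bmod\fm$ too, so $K(\bX_n)=L\oplus K(\bY)$.
  This proves \eqref{eq:line}.

  Now condition on $K(\bX_n)=L$ and on the value of $\bY$.
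  The entries of $(c,r)$ are then independent and Haar distributed on $\fm$.
  As $K(\bY)=0$, some maximal minor of $\bY$ is a unit.
  Hence $\bY\bH=[\bI,0]$ for an invertible matrix $\bH$ that depends only on $\bY$.
  Write $r\bH=(r',r'')$ accordingly, where $r''$ has $u$ entries.
  This row is again Haar distributed on $\fm^{\oplus(n-1+u)}$, and row and column operations give
  \[
    \coker(\bX_n)\cong\coker\begin{pmatrix}c&r'&r''\\ v&\bI&0\end{pmatrix}\cong\coker\bigl(c-r'v,\ r''\bigr).
  \]
  Both $r'v\in\fm$ and $r''$ are functions of $r$, and $c$ is independent of $r$.
  So $(c-r'v,r'')$ is Haar distributed on $\fm^{\oplus(1+u)}$.
  This is the law of $\bX_1$ conditioned on $\coker(\bX_1)\neq0$, an event of probability $q^{-1-u}$.
  Therefore
  \[
    \bbP\bigl(\coker(\bX_n)\in\cC \bigm| K(\bX_n)=L\bigr)=q^{1+u}\,\bbP\bigl(\coker(\bX_1)\in\cC\bigr).
  \]
  Multiplying by \eqref{eq:line} and summing over the $(q^n-1)/(q-1)$ lines gives \eqref{eq:cyclic}.
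\end{proof}

\subsection{Trivial cokernels}
The remaining unknowns are
\[
  s_n:=\bbP\bigl(\coker(\bM_n)=0\bigr)
  \qquad\text{and}\qquad
  t_n:=\bbP\bigl(\coker(\bM_n,\zeta_n)=0\bigr).
\]
They depend only on $n$ and $q$, and we write $s_n(q)$ and $t_n(q)$ when $q$ varies.

\begin{lemma}\label{lem:trivial}
  For every $n\ge1$,
  \begin{equation}\label{eq:t}
    t_n=s_n+q^{-1}(1-q^{-n})s_{n-1}
    \qquad\text{and}\qquad
    t_n=s_{n+1}+q^{-1}s_n .
  \end{equation}
  Consequently,
  \begin{equation}\label{eq:s}
    s_n=\prod_{\substack{1\le j\le n\\ j\text{ odd}}}(1-q^{-j}).
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:line}, any given line equals $K(\bM_n)$ with probability $q^{-n}s_{n-1}$.
  The space $K(\bM_n,\zeta_n)=K(\bM_n)\cap\zeta_n^\perp$ is zero exactly when $K(\bM_n)$ is zero or is a line not orthogonal to $\zeta_n$.
  Thus
  \[
    t_n=s_n+\frac{q^n-1}{q-1}\cdot q^{-n}s_{n-1}\cdot(1-q^{-1}),
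  \]
  which is the first identity.

  Next, view $[\bM_n,\zeta_n]$ as the first $n$ rows of $\bM_{n+1}$.
  Then $K(\bM_n,\zeta_n)$ is the intersection of $K(\bM_{n+1})$ with the hyperplane $w_{n+1}=0$.
  It is zero exactly when $K(\bM_{n+1})$ is zero or is one of the $q^n$ lines outside that hyperplane.
  Thus $t_n=s_{n+1}+q^n\cdot q^{-n-1}s_n$, which is the second identity.

  Comparing the two yields $s_{n+1}=s_n+q^{-1}[(1-q^{-n})s_{n-1}-s_n]$.
  Now \eqref{eq:s} follows by induction from $s_0=1$ and $s_1=1-q^{-1}$, because the bracket is $0$ for odd $n$ and $-q^{-n}s_n$ for even $n$.
\end{proof}

For positive quantities depending on a prime $p$ and on $n\ge2$, we write $f\approx g$ if $\lvert\log(f/g)\rvert\le Cp^{-n}$ for an absolute constant $C$.
This relation is preserved when two quantities are added, multiplied or divided.
Since $\sum_pp^{-n}=O(2^{-n})$, any numbers $f_n(p),f(p)\in(0,1]$ satisfy
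\begin{equation}\label{eq:primes}
  f_n(p)\approx f(p)
  \quad\Longrightarrow\quad
  \lim_{n\to\infty}\prod_{p\in\sP}f_n(p)=\prod_{p\in\sP}f(p)
  \quad\text{for every set of primes }\sP.
\end{equation}

\begin{corollary}\label{cor:product}
  Put $T_n(p):=\prod_\beta t_n(p^{\deg\beta})$. Then
  \[
    T_n(p)\approx(1-p^{-1})\Pi_p
    \qquad\text{and}\qquad
    t_n(p)\approx t_{n-1}(p)\approx(1+p^{-1})s_{n-1}(p).
  \]
\end{corollary}

\begin{proof}
  As $s_{n+1}\le s_n$, the second identity in \eqref{eq:t} gives
  \begin{equation}\label{eq:sandwich}
    (1+q^{-1})s_{n+1}\le t_n\le(1+q^{-1})s_n\qquad(n\ge1).
  \end{equation}
  This implies the second claim, since $s_{n+1}(p)\approx s_n(p)\approx s_{n-1}(p)$ by \eqref{eq:s}.
  Further, $(1+q^{-1})s_n$ is the product of the finitely many factors $1-q^{-k}$ for $k=2$ and for odd $k$ with $3\le k\le n$.
  Take the product of \eqref{eq:sandwich} over $\beta$ and apply \eqref{eq:euler} to each factor to get
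  \begin{equation}\label{eq:T}
    (1-p^{-1})\prod_{1\le i\le n/2}(1-p^{-2i})\le T_n(p)\le(1-p^{-1})\prod_{1\le i<n/2}(1-p^{-2i}).
  \end{equation}
  The first claim follows because $\prod_{i\ge n/2}(1-p^{-2i})\approx1$.
\end{proof}

\section{Satisfaction frequencies in the profinite ensemble}\label{sec:frequencies}

The definitions and theorems below are those of \cite[Sections 4.3 and 4.4]{LVW}.
For each criterion, we compute the case $n=1$, apply \eqref{eq:cyclic}, and multiply over the independent pieces.

\subsection{The walk matrix condition}

\begin{definition}
  An $\widehat R$-module $\sM$ satisfies \emph{condition $\cW_p$} if either $\sM_{p,\beta}=0$ for all $\beta$, or there is some $0\le a<p$ such that $\sM_{p,x-a}\cong\bbF_p[x]/(x-a)$ and $\sM_{p,\beta}=0$ for all $\beta\ne x-a$.
\end{definition}

\begin{lemma}\label{lem:walk}
  Over $R_{p,\beta}$, it holds for every $n\ge1$ that
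  \[
    \bbP\bigl(\coker(\bM_n,\zeta_n)\cong\bbF_q\bigr)=q^{-2}(1-q^{-2})(1-q^{-n})\,t_{n-1}.
  \]
\end{lemma}

\begin{proof}
  For $n=1$, the event says that two independent Haar elements generate $\fm$.
  By Nakayama's lemma, this means that they lie in $\fm$ and form a basis of $\fm/\fm^2\cong\bbF_q^2$.
  That has probability $q^{-2}(1-q^{-2})(1-q^{-1})$.
  Apply \eqref{eq:cyclic} with $u=1$.
\end{proof}

\begin{theorem}[Lvov and Van Werde]\label{thm:walk}
  Let $\bM\sim\SymHaar(\widehat R^{n\times n})$ and $\zeta\sim\Haar(\widehat R^n)$ be independent.
  For every set of primes $\sP$, finite or infinite,
  \[
    \lim_{n\to\infty}\bbP\bigl(\coker(\bM-x\bI,\zeta)\textnormal{ satisfies }\cW_p\textnormal{ for all }p\in\sP\bigr)
    =\prod_{p\in\sP}\Bigl(1-\frac1{p^2}-\frac1{p^3}+\frac1{p^4}\Bigr)\Pi_p .
  \]
\end{theorem}

\begin{proof}
  Recall from Section \ref{sec:ensemble} that the pieces are independent.
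  All pieces above $p$ vanish with probability $T_n(p)$.
  The rest of $\cW_p$ consists of $p$ disjoint events, one for each $a$.
  In each of them, one factor $t_n(p)$ of $T_n(p)$ is replaced by the probability in Lemma \ref{lem:walk} with $q=p$.
  Hence
  \begin{equation}\label{eq:W}
    \bbP(\cW_p)=T_n(p)\Bigl(1+\frac1p\Bigl(1-\frac1{p^2}\Bigr)\frac{(1-p^{-n})\,t_{n-1}(p)}{t_n(p)}\Bigr).
  \end{equation}
  By Corollary \ref{cor:product},
  \[
    \bbP(\cW_p)\approx\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac1p-\frac1{p^3}\Bigr)\Pi_p
    =\Bigl(1-\frac1{p^2}-\frac1{p^3}+\frac1{p^4}\Bigr)\Pi_p .
  \]
  The conditions at distinct primes are independent, so \eqref{eq:primes} completes the proof.
\end{proof}

\subsection{The discriminant conditions}
For an $R_{p,\beta}$-module $\sN$, consider the property
\begin{equation}\label{eq:simple}
  \sN/p\sN=0\qquad\text{or}\qquad\sN/p\sN\cong\bbF_p[x]/(\beta).
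\end{equation}
When $\beta=x-a$, consider also the property
\begin{equation}\label{eq:double}
  \frac{\sN}{p\sN}\cong\frac{\bbF_p[x]}{(x-a)^2}
  \qquad\text{and}\qquad
  \frac{\sN}{(x-b)\sN}\cong\frac{\bbF_p[x]}{(x-a)}\ \text{ for some }b\in a+p\bbZ_p .
\end{equation}
The two properties exclude each other.

\begin{definition}
  An $\widehat R$-module $\sM$ satisfies \emph{condition $\cD_p^1$} if $\sM_{p,\beta}$ has property \eqref{eq:simple} for all $\beta$.
  It satisfies \emph{condition $\cD_p^2$} if there is some $0\le a<p$ such that $\sM_{p,x-a}$ has property \eqref{eq:double} and $\sM_{p,\beta}$ has property \eqref{eq:simple} for all $\beta\ne x-a$.
  It satisfies \emph{condition $\cD^*$} if it satisfies $\cD_2^1$ and, for every odd prime $p$, one of $\cD_p^1$ and $\cD_p^2$.
\end{definition}

\begin{lemma}\label{lem:disc}
  Let $n\ge1$. Over $R_{p,\beta}$, the module $\coker(\bM_n)$ has property \eqref{eq:simple} with probability $t_n$.
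  If $\beta=x-a$, then it has property \eqref{eq:double} with probability $p^{-2}(1-p^{-1})(1-p^{-n})\,s_{n-1}$.
\end{lemma}

\begin{proof}
  By Nakayama's lemma, the first alternative in \eqref{eq:simple} means that the module is zero, which has probability $s_n$.
  The second alternative forces the module to be nonzero and cyclic, and so does \eqref{eq:double}.
  For these two we may therefore use \eqref{eq:cyclic} with $u=0$.
  Write $\bM_1=(y)$.

  For $n=1$, the second alternative in \eqref{eq:simple} says that $y$ has valuation one in $R_{p,\beta}/(p)$.
  This has probability $q^{-1}(1-q^{-1})$.
  For general $n$, property \eqref{eq:simple} thus has probability $s_n+q^{-1}(1-q^{-n})s_{n-1}$, which is $t_n$ by \eqref{eq:t}.

  For \eqref{eq:double}, expand $y=\sum_{i\ge0}c_i(x-a)^i$ with independent Haar coefficients $c_i\in\bbZ_p$.
  The first isomorphism says that $p\mid c_0$, $p\mid c_1$ and $p\nmid c_2$.
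  Given this, $y(b)\equiv c_0\bmod p^2$ for every $b\in a+p\bbZ_p$.
  Since $R_{p,x-a}/(y,x-b)=\bbZ_p/(y(b))$, the second isomorphism then says that $p^2\nmid c_0$, whichever $b$ is used.
  The probability for $n=1$ is therefore $p^{-2}(1-p^{-1})^2$, and \eqref{eq:cyclic} gives the claim.
\end{proof}

\begin{theorem}[Lvov and Van Werde]\label{thm:disc}
  Let $\bM\sim\SymHaar(\widehat R^{n\times n})$. For every prime $p$, including $p=2$,
  \begin{align}
    \lim_{n\to\infty}\bbP\bigl(\coker(\bM-x\bI)\textnormal{ satisfies }\cD_p^1\bigr)
      &=\Bigl(1-\frac1p\Bigr)\Pi_p,\label{eq:D1}\\
    \lim_{n\to\infty}\bbP\bigl(\coker(\bM-x\bI)\textnormal{ satisfies }\cD_p^1\textnormal{ or }\cD_p^2\bigr)
      &=\Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)\Pi_p.\label{eq:D12}
  \end{align}
  Furthermore,
  \begin{equation}\label{eq:Dstar}
    \lim_{n\to\infty}\bbP\bigl(\coker(\bM-x\bI)\textnormal{ satisfies }\cD^*\bigr)
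    =\frac67\prod_{p\textnormal{ prime}}\Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)\Pi_p .
  \end{equation}
\end{theorem}

\begin{proof}
  By Lemma \ref{lem:disc} and independence, $\bbP(\cD_p^1)=T_n(p)\approx(1-p^{-1})\Pi_p$.
  This proves \eqref{eq:D1}.
  Condition $\cD_p^2$ adds $p$ disjoint events, in each of which one factor $t_n(p)$ is replaced by the probability of \eqref{eq:double}.
  Hence
  \begin{equation}\label{eq:D}
    \bbP(\cD_p^1\text{ or }\cD_p^2)
    =T_n(p)\Bigl(1+\frac1p\Bigl(1-\frac1p\Bigr)\frac{(1-p^{-n})\,s_{n-1}(p)}{t_n(p)}\Bigr).
  \end{equation}
  By Corollary \ref{cor:product},
  \[
    \bbP(\cD_p^1\text{ or }\cD_p^2)
    \approx\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac{p-1}{p(p+1)}\Bigr)\Pi_p
    =\Bigl(1-\frac{3p-1}{p^2(p+1)}\Bigr)\Pi_p,
  \]
  which proves \eqref{eq:D12}.
  For \eqref{eq:Dstar}, use independence over the primes, apply \eqref{eq:primes} to the odd ones, and multiply by \eqref{eq:D1} at $p=2$.
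  The constant $6/7$ is the ratio of the values $\Pi_2/2$ and $7\Pi_2/12$ of \eqref{eq:D1} and \eqref{eq:D12} at that prime.
\end{proof}

\begin{remark}\label{rem:odd}
  Let $n\ge3$ be odd.
  Then the two bounds in \eqref{eq:T} coincide, and Lemma \ref{lem:trivial} gives
  \[
    t_n=(1+q^{-1})s_n,\qquad
    (1-q^{-n})s_{n-1}=s_n,\qquad
    (1-q^{-n})t_{n-1}=(1+q^{-1}-q^{-n})s_n .
  \]
  Substitution in \eqref{eq:D} shows that \eqref{eq:D1}--\eqref{eq:Dstar} hold exactly, without the limit, if the product $\Pi_p$ is stopped at $i=(n-1)/2$.
  Likewise, \eqref{eq:W} becomes
  \[
    \bbP(\cW_p)=\Bigl(1-\frac1{p^2}-\frac1{p^3}+\frac1{p^4}-\frac{(p-1)^2}{p^{n+3}}\Bigr)\prod_{i=1}^{(n-1)/2}\Bigl(1-\frac1{p^{2i}}\Bigr).
  \]
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both main theorems of \cite{LVW} follow from prescribing a kernel line.
The proof also accounts for their common factor $\Pi_p$.
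In every dimension, condition $\cD_p^1$ has the same probability $T_n(p)$ as the event that all pieces of $\coker(\bM-x\bI,\zeta)$ above $p$ vanish.

The argument is tailored to cyclic modules.
For criteria that allow pieces with several generators, the reduction to arbitrary corank in \cite[Section 4.2]{LVW} gives information that Proposition \ref{prop:line} does not.
Like the original theorems, our results concern the profinite ensemble, and we do not address the conjectures in \cite{LVW} on matrices with entries in $\{0,1\}$.

\end{document}
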